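\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\let\Re\relax \let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bt}{\bm{t}}
\newcommand{\be}{\bm{e}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\ux}{\underline{\bm{x}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
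\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ls}{L_2^{\mathrm{sym}}}

\begin{document}

\begin{center}
{\bf \Large Ruijsenaars transform on $L_2$ and Schwartz spaces\\[4pt] for complex parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the normalized wave functions of the $n$-particle hyperbolic Ruijsenaars system are finite sums of plane waves with bounded analytic amplitudes. It follows that the spectral transform is an isomorphism of $L_2$ spaces and of Schwartz spaces for all complex parameters considered by Belousov and Khoroshkin. One of their two restrictions on the coupling constant can be dropped from the inversion formula, whereas dropping the other one instead destroys it. We also find all parameters for which this isomorphism is unitary.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf 1.} The hyperbolic Ruijsenaars system \cite{R1} depends on periods $\bo=(\omega_1,\omega_2)$ with positive real parts and on a coupling constant $g$. Its wave functions $\Psi_{\bl}(\bx)$, constructed by Halln\"as and Ruijsenaars \cite{HR1}, are the kernels of two transforms of symmetric functions,
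\begin{equation}\label{T}
[T\vf](\bl)=\int_{\R^n}d\bx\,\mu(\bx)\Psi_{\bl}(-\bx)\vf(\bx),\qquad
[T^\dagger\chi](\bx)=\int_{\R^n}d\bl\,\hat\mu(\bl)\Psi_{\bl}(\bx)\chi(\bl).
\end{equation}
The measures $\mu,\hat\mu$ are recalled in Section~\ref{sec:not}. Two strips in the plane of $g$ are relevant:
\begin{equation}\label{strips}
\Pi:\ \ 0<\Re g<\Re(\omega_1+\omega_2),\qquad\quad
\hat\Pi:\ \ 0<\Re\frac{g}{\omega_1\omega_2}<\Re\frac{\omega_1+\omega_2}{\omega_1\omega_2}.
\end{equation}
They coincide if $\omega_1\omega_2$ is real, and cross each other otherwise.

For real parameters $T$ is unitary, see \cite{R3} for $n=2$ and \cite{BDKK3} for all $n$. For complex parameters the strongest result known to us is due to Belousov and Khoroshkin \cite[Theorem~1]{BK}. They proved that $T^\dagger T\vf=\vf$ if $g\in\Pi\cap\hat\Pi$ and $\vf$ lies in the space $\cS_{\bo,g}$ of symmetric functions that are analytic for $|\Im x_j|\le\frac12\min(\Re\omega_1,\Re\omega_2)$ and satisfy there
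\[
|\vf(\bx)|\le C\exp\Bigl(-2\pi\Re\frac{g}{\omega_1\omega_2}\sum_{j<k}|\Re(x_j-x_k)|-\ve\sum_j|\Re x_j|\Bigr)
\]
for some $\ve>0$. They reached $L_2$ in four regimes, where $T$ is unitary. Recently Groenevelt and Ledoux \cite{GL} proved unitarity, for positive or conjugate periods, of the rank one transform of type $BC$ and of its iterates. The latter are different from \eqref{T}.

\smallskip
{\bf 2.} Outside unitarity regimes an $L_2$ theory requires precise estimates of the wave functions. The bound of \cite[Corollary~6]{BDKK2} contains a factor $e^{\delta\sum|x_j|}$. The bound of \cite[Theorem~2.5]{HR3} contains a polynomial in $\bx$ and needs real periods. We remove these factors (Theorem~\ref{th:plane}). With $\mu',\hat\mu'$ denoting halves of the measures, we show that
\[
\mu'(\bx)\,\hat\mu'(\bl)\,\Psi_{\bl}(\bx)=\sum_{\sigma\in S_n}a_\sigma(\bx,\bl)\,e^{2\pi\imath\,\bl\cdot\sigma(\bx)},
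\]
where the amplitudes $a_\sigma$ are bounded and analytic in a tube around $\R^{2n}$. The consequences are as follows.
\begin{itemize}
\item For every $g\in\Pi\cap\hat\Pi$ the operators $T$ and $T^\dagger$ are mutually inverse isomorphisms between $\Ls(\R^n,|\mu|)$ and $\Ls(\R^n,|\hat\mu|)$, and between the corresponding Schwartz spaces. The Hausdorff--Young inequality and the $L_1$ inversion theorem hold as well (Theorems~\ref{th:bdd} and~\ref{th:inv}).
\item Both operators remain bounded in the union $\Pi\cup\hat\Pi$, off the lines on which zeroes or poles of the measures cross the real axis. There, for $n\ge2$, we have $T^\dagger T=\Id$ if and only if $g\in\hat\Pi$, and $TT^\dagger=\Id$ if and only if $g\in\Pi$ (Theorem~\ref{th:inv}). The obstruction is an explicit bound state.
\item For $g\in\Pi\cap\hat\Pi$ and $n\geq2$ the only unitary cases, whatever the weights, are the four regimes of \cite{BK} and the free cases $g=\omega_1,\omega_2$ (Theorem~\ref{th:un}).
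\end{itemize}
For the nonrelativistic system, the Plancherel theorem and the Schwartz space theory are due to Opdam \cite{O} and Delorme \cite{D}.

\smallskip
{\bf 3.} The proof of the decomposition has two steps. First we show that when the variables $\bl$ split into two distant clusters, the wave function is close to a sum of products of wave functions with fewer particles. This is an analog of Harish-Chandra's asymptotics along a wall. The contour shifts are those of \cite{HR3}, where all the gaps are large. We organize them by the Cauchy determinant, which also underlies the delta sequences of \cite{BDKK3}.

The error in this step still has a factor growing slowly with $\bx$ and $\bl$. The second step removes it. By the duality of \cite{BDKK2} we may split either $\bl$ or $\bx$, and we choose the largest of all $2n-2$ gaps. This gap is comparable to the size of $(\bx,\bl)$, so the exponential gain absorbs the loss. The identity $T^\dagger T\vf=\vf$ on test functions is not reproved here: we take it from \cite{BK}.

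We do not treat $g$ outside $\Pi\cup\hat\Pi$. We also do not optimize the width of the tube or the rates of decay. For real periods \cite{HR3} gives wider strips and better rates.

\section{Notations}\label{sec:not}

We follow the conventions of \cite{BK}. The periods are fixed, and
\[
g^*=\omega_1+\omega_2-g,\qquad \hat g=\frac{g}{\omega_1\omega_2},\qquad \hat g^*=\frac{g^*}{\omega_1\omega_2},\qquad \hat\bo=(\omega_2^{-1},\omega_1^{-1}),\qquad \nu=\Re\hat g.
\]
In terms of the double sine function (Appendix~\ref{AppA}) put
\[
\mu(x)=\frac{S_2(\imath x)}{S_2(\imath x+g)},\qquad K(x)=S_2^{-1}\Bigl(\frac{g^*}2+\imath x\Bigr)S_2^{-1}\Bigl(\frac{g^*}2-\imath x\Bigr)=\mu^{-1}\Bigl(x-\frac{\imath g^*}{2}\Bigr).
\]
For $\bx=(x_1,\dots,x_n)$ put
\begin{gather*}
\mu'(\bx)=\frac1{\sqrt{n!}}\prod_{j<k}\mu(x_j-x_k),\qquad \mu(\bx)=\mu'(\bx)\mu'(-\bx)=\Delta(\bx)\eta(\bx),\\
\eta(\bx)=\prod_{j\ne k}S_2^{-1}(\imath x_j-\imath x_k+g),\qquad
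\Delta(\bx)=\frac1{n!}\prod_{j<k}4\sh\frac{\pi(x_j-x_k)}{\omega_1}\sh\frac{\pi(x_j-x_k)}{\omega_2}.
\end{gather*}
We compare the measure with elementary functions. With $N=n(n-1)/2$, let
\begin{gather*}
s(x)=2\sh\pi\hat gx,\qquad u(x)=\frac{\mu(x)}{s(x)},\qquad s(\bx)=\prod_{j<k}s(x_j-x_k),\\
v(\bx)=\frac{\mu(\bx)}{s^2(\bx)}=\frac{(-1)^N}{n!}\prod_{j\neq k}u(x_j-x_k).
\end{gather*}
A hat over a function means that $(g,\bo)$ is replaced by the \emph{dual parameters} $(\hat g^*,\hat\bo)$. For example, $\hat s(\lambda)=2\sh\pi g^*\lambda$. Passing to dual parameters interchanges the two conditions \eqref{strips}.

We write $\ux=x_1+\dots+x_n$, $\be=(1,\dots,1)$ and $\|\bx\|=\max_j|\Re x_j|$. A \emph{tube} is a set $|\Im\bx|<\tau$, the inequality being imposed on each component. For $J\subset\{1,\dots,n\}$ we denote by $\bx_J$ the corresponding subtuple, by $J^c$ the complement, and by $\sgn J$ the sign of the permutation $\bx\mapsto(\bx_J,\bx_{J^c})$. For a function of one variable and two tuples we set $f[\by,\bx]=\prod_{k,j}f(y_k-x_j)$.

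Let $\cD=\{g\in\Pi:\Re\hat g>0\}$. This is a convex domain containing $\Pi\cap\hat\Pi$. We call $g$ \emph{regular} if none of the numbers
\[
g+\bm m\cdot\bo,\qquad g^*+\bm m\cdot\bo,\qquad \hat g+\bm m\cdot\hat\bo,\qquad \hat g^*+\bm m\cdot\hat\bo,\qquad \bm m\in\mathbb N_0^2,
\]
has zero real part. This excludes a locally finite family of lines, none of which meets $\Pi\cap\hat\Pi$.

\begin{lemma}\label{lem:u}
{\rm(i)} Let $\cK\subset\cD$ be compact. There is $b$, with $0<b<\min_{\cK}\Re g^*$, such that for $|\Im x|\le b$ and $g\in\cK$ the functions $u$, $1/u$, $1/\hat u$ are analytic in $(x,g)$ and bounded, and $s(x)$ vanishes only at $x=0$.

{\rm(ii)} If $g\in\cD$ is regular, then $\hat u$ is also analytic and bounded in some strip around $\R$.

{\rm(iii)} For any regular $g$ the ratios $\mu(x)/\mu(-x)$ and $\hat\mu(x)/\hat\mu(-x)$ are analytic and bounded in some strip around $\R$. In particular, $|\mu'|^2\asymp|\mu|$ and $|\hat\mu'|^2\asymp|\hat\mu|$ on $\R^n$.
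\end{lemma}

\begin{proof}
The zeroes and poles are listed in \eqref{zp}. In a thin strip the simple zeroes at the origin cancel, and the hypotheses exclude all other singularities of the functions in question. Boundedness at infinity follows from \eqref{muas} and its dual.
\end{proof}

\section{Wave functions}

\subsection{Symmetries}

For $g\in\cD$ and real $\bx,\bl$ the wave functions are defined by $\Psi_{\lambda_1}(x_1)=e^{2\pi\imath\lambda_1x_1}$ and the absolutely convergent integrals
\begin{equation}\label{Psi}
\Psi_{\bl}(\bx)=d_{n-1}\int_{\R^{n-1}}d\by\,\mu(\by)\,K[\by,\bx]\,e^{2\pi\imath\lambda_n(\ux-\underline{\by})}\,\Psi_{\bl'}(\by),
\end{equation}
where $\bl'=(\lambda_1,\dots,\lambda_{n-1})$ and $d_k=[\sqrt{\omega_1\omega_2}\,S_2(g)]^{-k}$. They are symmetric in $\bx$ and in $\bl$ \cite[Corollary~1]{BDKK2}. Directly from \eqref{Psi}, $\Psi_{\bl}(-\bx)=\Psi_{-\bl}(\bx)$ and
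\begin{equation}\label{shift}
\Psi_{\bl+\alpha\be}(\bx)=e^{2\pi\imath\alpha\ux}\,\Psi_{\bl}(\bx),\qquad \Psi_{\bl}(\bx+\alpha\be)=e^{2\pi\imath\alpha\underline{\bl}}\,\Psi_{\bl}(\bx).
\end{equation}
For $g\in\Pi\cap\hat\Pi$ we have the duality \cite[Theorem~5]{BDKK2} and the reflection symmetry \cite[Theorem~5]{BDKK4}:
\begin{align}
\Psi_{\bl}(\bx;g|\bo)&=\Psi_{\bx}(\bl;\hat g^*|\hat\bo),\label{dual}\\
\Psi_{\bl}(\bx;g^*)&=\eta(\bx)\,\hat\eta(\bl)\,\Psi_{\bl}(\bx;g).\label{refl}
\end{align}
If $g\in\Pi$, then $g$ or $g^*$ lies in $\cD$. We therefore use \eqref{refl} to define the wave function on all of $\Pi$, and then \eqref{dual} to define it on $\hat\Pi$. The integral \eqref{Psi} is analytic in $g\in\cD$ (Proposition~\ref{prop:cl}), so this is the meromorphic continuation in $g$. For regular $g$ the result is smooth on $\R^{2n}$.

The main object is the normalized function
\[
E(\bx,\bl)=\mu'(\bx)\,\hat\mu'(\bl)\,\Psi_{\bl}(\bx),
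\]
which up to a constant is that of \cite{HR3}. Duality interchanges its arguments. Reflection leaves it unchanged, because \eqref{S2} gives
\begin{equation}\label{murefl}
\mu'(\bx;g^*)\,\eta(\bx;g)=\mu'(\bx;g).
\end{equation}

\begin{theorem}\label{th:plane}
Let $g\in\Pi\cup\hat\Pi$ be regular. There are functions $a_\sigma(\bx,\bl)$, analytic and bounded in a tube around $\R^{2n}$, such that
\begin{equation}\label{plane}
E(\bx,\bl)=\sum_{\sigma\in S_n}a_\sigma(\bx,\bl)\,e^{2\pi\imath\,\bl\cdot\sigma(\bx)}.
\end{equation}
In particular, $|\Psi_{\bl}(\bx)|\le C\,|\mu(\bx)\hat\mu(\bl)|^{-1/2}$ for all $\bx,\bl\in\R^n$.
\end{theorem}

The next two subsections contain the proof. In them $g$ varies over a compact set $\cK\subset\cD$, all constants are uniform on $\cK$, and analyticity in $g$ refers to the interior of $\cK$.

\subsection{Bounds}

It is convenient to rescale the wave function:
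\[
\Phi_{\bl}(\bx)=\exp\Bigl(\pi g^*\sum_{j<l}(\lambda_j-\lambda_l)\Bigr)\Psi_{\bl}(\bx).
\]
For $1\le k<n$ write $\bl_+=(\lambda_1,\dots,\lambda_k)$ and $\bl_-=(\lambda_{k+1},\dots,\lambda_n)$, and define
\[
\Phi^{(k)}_{\bl}(\bx)=\sum_{|J|=k}\mu^{-1}[\bx_J,\bx_{J^c}]\;\Phi_{\bl_+}(\bx_J)\,\Phi_{\bl_-}(\bx_{J^c}).
\]
We also set $\Phi^{(n)}=\Phi$. For $\bt\in\R^n$ put
\[
W_{\bt}(\bx)=\max_{\sigma\in S_n}\exp\bigl(-2\pi\,\bt\cdot\Im\sigma(\bx)\bigr).
\]

\begin{proposition}\label{prop:cl}
Let $\ve_n=4^{1-n}b$. For every $\delta>0$ there are $\tau,C>0$ with the following properties. The function $\Phi_{\bl}(\bx)$ is analytic in $(\bx,\bl,g)$ for $|\Im\bx|<\ve_n$, $|\Im\bl|<\tau$. If in addition $\bt=\Re\bl$ satisfies $t_1\ge\dots\ge t_n$, then
\begin{align}
|s(\bx)\Phi_{\bl}(\bx)|&\le Ce^{\delta\|\bx\|}\,W_{\bt}(\bx),\label{B}\\
\bigl|s(\bx)\bigl(\Phi_{\bl}(\bx)-\Phi^{(k)}_{\bl}(\bx)\bigr)\bigr|&\le Ce^{\delta\|\bx\|-2\pi\ve_n(t_k-t_{k+1})}\,W_{\bt}(\bx),\qquad 1\le k<n.\label{C}
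\end{align}
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=1$ is clear. The induction hypothesis is applied with $\delta$ as small as needed.

{\bf 1.} \emph{Shifted recursion.} By \eqref{B} and the symmetry in $\bl'$, the product $\mu(\by)\Psi_{\bl'}(\by)$ grows at most like $\exp\bigl((n-2)\pi\nu\sum|y_l|+\delta\|\by\|\bigr)$, locally uniformly in $\bl'$. The factor $K[\by,\bx]$ decays like $\exp(-n\pi\nu\sum|y_l|)$.

Substitute $\by\to\by+\alpha\be$ in \eqref{Psi} and use \eqref{shift}. The resulting integral is analytic in $\alpha$ for $|\Im\alpha|<\Re g^*/2$. It is constant for real $\alpha$, hence for all such $\alpha$. The choice $\alpha=\imath g^*/2-\imath\ve$ with $0<\ve<\Re g^*$ gives
\begin{equation}\label{rec}
\Phi_{\bl}(\bx)=e^{2\pi\imath\lambda_n\ux}\,[\cL\Phi_{\bl'-\lambda_n\be}](\bx),\qquad
[\cL f](\bx)=d_{n-1}\!\int_{(\R-\imath\ve)^{n-1}}\!d\by\,\mu(\by)\,\mu^{-1}[\by,\bx]f(\by).
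\end{equation}
Take $\ve=2\ve_n=\ve_{n-1}/2$. The integral converges locally uniformly for $|\Im\bx|<\ve_n$ and small $\Im\bl$, which proves analyticity. By continuation, \eqref{rec} also holds with any smaller $\ve$ such that $|\Im\bx|<\ve/2$.

Both $\Phi$ and $\Phi^{(k)}$ obey the first relation \eqref{shift}, and
\[
|e^{2\pi\imath\lambda_n\ux}|\,W_{\bt-t_n\be}(\bx)\le e^{2\pi n\tau\|\bx\|}W_{\bt}(\bx).
\]
So, after decreasing $\tau$, we may assume $\lambda_n=0$.

{\bf 2.} \emph{Proof of \eqref{B}.} We have
\begin{equation}\label{LD}
s(\bx)[\cL f](\bx)=\int_{(\R-\imath\ve)^{n-1}}d\by\;D(\bx,\by)\,B(\bx,\by)\,s(\by)f(\by),\qquad D(\bx,\by)=\frac{s(\bx)s(\by)}{s[\by,\bx]}.
\end{equation}
Here $B=d_{n-1}v(\by)\,u^{-1}[\by,\bx]$ is analytic and bounded for $|\Im\bx|,|\Im\by|\le\ve$, by Lemma~\ref{lem:u}. Integrals with the kernel $D$ are estimated in Lemma~\ref{lem:D} of Appendix~\ref{AppB}. Part (i) of that lemma, applied with $f=\Phi_{\bl'}$, gives \eqref{B}.

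{\bf 3.} \emph{Proof of \eqref{C}.} Write
\[
\Phi_{\bl}=\cL\bigl(\Phi_{\bl'}-\Phi^{(k)}_{\bl'}\bigr)+\cL\Phi^{(k)}_{\bl'}.
\]
The first term vanishes if $k=n-1$. Otherwise it obeys the bound \eqref{C}, by the induction hypothesis and Lemma~\ref{lem:D}(i).

In the second term all subsets $J$ contribute equally, by symmetry of the integrand. Split $\by=(\by_+,\by_-)$ and $\bl'=(\bl_+,\bl'_-)$ after the $k$-th component. Then $s\,\cL\Phi^{(k)}_{\bl'}=\int D F\,d\by$ with
\[
F=\binom{n-1}{k}B\;u^{-1}[\by_+,\by_-]\;s(\by_+)\Phi_{\bl_+}(\by_+)\;s(\by_-)\Phi_{\bl'_-}(\by_-).
\]
By the induction hypothesis, $F$ satisfies the assumption of Lemma~\ref{lem:D}(ii) up to a constant factor. Since $t_k\ge t_k-t_{k+1}$, the integral differs from the sum of residues $R_k$ of that lemma by a quantity obeying \eqref{C}.

It remains to compute $R_k$, and we may assume that the $x_j$ are distinct. We have
\[
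DF=s(\bx)\,d_{n-1}\,\mu(\by_+)\,\mu(\by_-)\,\mu[\by_-,\by_+]\,\mu^{-1}[\by,\bx]\,\Phi_{\bl_+}(\by_+)\,\Phi_{\bl'_-}(\by_-).
\]
By \eqref{S2}, $2\pi\imath\,d_1\operatorname{Res}_{x=0}\mu^{-1}(x)=1$. At the point $\by_+=\bx_J$ the following cancellations occur.
\begin{itemize}
\item The factor $\mu(\by_+)$ cancels the factors $\mu^{-1}(x_j-x_{j'})$ with distinct $j,j'\in J$. It leaves $1/k!$, which is compensated by the $k!$ orderings of $J$.
\item The factor $\mu[\by_-,\by_+]$ cancels $\mu^{-1}[\by_-,\bx_J]$.
\end{itemize}
Thus the set $J$ contributes
\[
s(\bx)\,\mu^{-1}[\bx_J,\bx_{J^c}]\,\Phi_{\bl_+}(\bx_J)\;d_{n-1-k}\int d\by_-\,\mu(\by_-)\,\mu^{-1}[\by_-,\bx_{J^c}]\,\Phi_{\bl'_-}(\by_-).
\]
By \eqref{rec} for $n-k$ particles, the last integral together with its constant equals $\Phi_{\bl_-}(\bx_{J^c})$. For $k=n-1$ both are equal to $1$. Hence $R_k=s\,\Phi^{(k)}_{\bl}$.
\end{proof}

Let $\rho_j=\frac{n+1}2-j$. Iterating \eqref{C}, for real $\bx$ with distinct components and $t\to+\infty$ we obtain
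\begin{equation}\label{as}
\Phi_{t\br}(\bx)=\sum_{\sigma\in S_n}c(\sigma(\bx))\,e^{2\pi\imath t\,\br\cdot\sigma(\bx)}+o(1),\qquad c(\bx)=\prod_{j<k}\mu^{-1}(x_j-x_k).
\end{equation}
For real periods this is the asymptotics of \cite{HR3}.

\subsection{Plane wave decomposition}

The function
\begin{equation}\label{cE}
\cE(\bx,\bl)=s(\bx)\,\hat s(\bl)\,\Psi_{\bl}(\bx)=\prod_{j<l}\bigl(1-e^{-2\pi g^*(\lambda_j-\lambda_l)}\bigr)\,s(\bx)\,\Phi_{\bl}(\bx)
\end{equation}
is antisymmetric in $\bx$ and in $\bl$, and analytic in $g\in\cD$. For nonempty proper subsets $I,J\subset\{1,\dots,n\}$ of equal size put
\[
\cE_{J,I}=\sgn J\,\sgn I\;\cE(\bx_J,\bl_I)\,\cE(\bx_{J^c},\bl_{I^c}),
\]
and define
\[
A_I=\sum_{J}u^{-1}[\bx_J,\bx_{J^c}]\,\cE_{J,I},\qquad \hat A_J=\sum_I\hat u^{-1}[\bl_I,\bl_{I^c}]\,\cE_{J,I}.
\]
We also use the quantities
\[
\gamma_I(\bl)=\min_{j\in I,\,l\notin I}\Re(\lambda_j-\lambda_l),\qquad L=\|\bx\|+\|\bl\|.
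\]

\begin{lemma}\label{lem:two}
There is $r>0$ with the following property. For every $\delta>0$ there are $\tau,C>0$ such that for $|\Im\bx|,|\Im\bl|<\tau$ and all $I,J$
\begin{equation}\label{two}
|\cE-A_I|\le Ce^{\delta L-r\gamma_I(\bl)},\qquad |\cE-\hat A_J|\le Ce^{\delta L-r\gamma_J(\bx)}.
\end{equation}
\end{lemma}

\begin{proof}
In the tube we have $W_{\Re\bl}(\bx)\le e^{2\pi n\tau\|\bl\|}$. So \eqref{B}, \eqref{cE} and antisymmetry give $|\cE|\le Ce^{\delta L}$ if $\tau$ is small. The same holds for fewer particles. With Lemma~\ref{lem:u}(i) we get
\begin{equation}\label{crude}
|\cE|,\ |A_I|,\ |\hat A_J|\le Ce^{\delta L}.
\end{equation}
This proves \eqref{two} when the relevant $\gamma$ is negative.

Let $\gamma_I(\bl)\geq0$. Permuting $\bl$, we may assume that $I=\{1,\dots,k\}$ and that the real parts decrease. Then
\[
\cE-A_I=\prod_{j<l}\bigl(1-e^{-2\pi g^*(\lambda_j-\lambda_l)}\bigr)\,s\,\bigl(\Phi-\Phi^{(k)}\bigr)+\Bigl(\prod_{j\le k<l}\bigl(1-e^{-2\pi g^*(\lambda_j-\lambda_l)}\bigr)-1\Bigr)A_I.
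\]
The first inequality now follows from \eqref{C} and \eqref{crude}, with $r=2\pi\ve_n$.

Fix a closed disc $G_0\subset\Pi\cap\hat\Pi$. For $g\in G_0$ the second inequality, with some rate $r_0>0$, is the first one for the dual parameters, by \eqref{dual}. Choose a bounded convex open set $G\supset\cK\cup G_0$ whose closure lies in $\cD$. By the two constants theorem there is $\theta\in(0,1)$ such that
\[
\sup_{\cK}|f|\le\bigl(\sup_{G_0}|f|\bigr)^\theta\bigl(\sup_G|f|\bigr)^{1-\theta}
\]
for all bounded analytic functions $f$ on $G$. Apply this to $\cE-\hat A_J$ as a function of $g$, using \eqref{crude} on the closure of $G$. We get the second inequality on $\cK$ with the rate $\theta r_0$, which does not depend on $\delta$. Since \eqref{crude} holds, we may replace both rates by the smaller one.
\end{proof}

\begin{proposition}\label{prop:plane}
The function $\cE$ has a decomposition of the form \eqref{plane}. The width of the tube and the bounds of the amplitudes are uniform in $g\in\cK$.
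\end{proposition}

\begin{proof}
We use induction on $n$, starting from $\cE=e^{2\pi\imath\lambda x}$. By the induction hypothesis and Lemma~\ref{lem:u}(i), all $A_I$ and $\hat A_J$ have such decompositions. We glue them by an analytic partition of unity.

Take $r$ from Lemma~\ref{lem:two} and $\delta=r/4n$. Decrease the corresponding $\tau$ so that $2\pi n\tau\le\delta$ and $2r\tau\le\pi/4$. Put
\[
p_I(\bl)=\Bigl(\sum_{j\in I,\,l\notin I}e^{-r(\lambda_j-\lambda_l)}\Bigr)^{-1},\qquad p=\sum_Ip_I(\bl)+\sum_Jp_J(\bx).
\]
In the tube all the summands lie in the sector $|\arg z|\le\pi/4$. Hence
\[
|p_I(\bl)|\asymp e^{r\gamma_I(\bl)},\qquad |p|\asymp e^{rM},
\]
where $M$ is the maximum of all $\gamma_I(\bl)$ and $\gamma_J(\bx)$. Equivalently, $M$ is the largest gap between neighbouring numbers $\Re\lambda_j$ or between neighbouring numbers $\Re x_j$. So the ratios $p_I(\bl)/p$ and $p_J(\bx)/p$ are analytic and bounded, and they sum to $1$.

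It remains to treat the remainder
\[
\mathcal R=\cE-\sum_I\frac{p_I(\bl)}pA_I-\sum_J\frac{p_J(\bx)}p\hat A_J.
\]
By \eqref{two}, $|\mathcal R|\le Ce^{\delta L-rM}$. Therefore the analytic function $a=\mathcal R\,e^{-2\pi\imath\bl\cdot\bx}$ satisfies
\[
|a|\le Ce^{2\delta L-rM}.
\]
By \eqref{shift}, $a$ is invariant under real translations of $\bx$ and of $\bl$ along $\be$. So we may assume $\Re x_n=\Re\lambda_n=0$. Then $L\le2(n-1)M$, and $|a|\le C$. Thus $\mathcal R$ is itself a plane wave with a bounded analytic amplitude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
By reflection and duality we may assume that $g\in\cD$. Then
\[
E=\frac{1}{n!}\,\cE\,\prod_{j<k}u(x_j-x_k)\,\hat u(\lambda_j-\lambda_k),
\]
and the claim follows from Proposition~\ref{prop:plane} and Lemma~\ref{lem:u}.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{th:plane} is sharp. Let $g\in\cD$ be regular. By \eqref{as} and \eqref{muas}, for almost every $\bx$ the function $t\mapsto E(\bx,t\br)$ approaches a trigonometric polynomial. One of its coefficients is a nonzero constant independent of $\bx$. Hence $\sup_{\bl}|E(\bx,\bl)|$ is bounded away from zero.
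\end{remark}

\section{Spectral transform}

For symmetric $\vf$ put $\|\vf\|_{p,\mu}=\bigl\||\mu|^{1/2}\vf\bigr\|_{L_p(\R^n)}$. For $p=2$ this is the norm of $\Ls(\R^n,|\mu|)$. Let $\cS_\mu$ be the space of smooth symmetric $\vf$ such that $\mu'\vf$ is a Schwartz function, with the induced topology. It contains all smooth symmetric functions of compact support. For $g\in\Pi\cap\hat\Pi$ it also contains $\cS_{\bo,g}$, by Cauchy's estimates.

\begin{theorem}\label{th:bdd}
Let $g\in\Pi\cup\hat\Pi$ be regular. Then $T$ maps $\cS_\mu$ continuously to $\cS_{\hat\mu}$, and the integral \eqref{T} converges absolutely for every $\bl\in\R^n$. Moreover,
\[
\|T\vf\|_{p',\hat\mu}\le C\,\|\vf\|_{p,\mu},\qquad 1\le p\le2,\qquad \frac1p+\frac1{p'}=1.
\]
In particular, $T$ extends to a bounded operator $\Ls(\R^n,|\mu|)\to\Ls(\R^n,|\hat\mu|)$. The same holds for $T^\dagger$ with $\mu$ and $\hat\mu$ interchanged.
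\end{theorem}

\begin{proof}
In terms of $f=\mu'\vf$ and $h=\hat\mu'\chi$ the transforms read
\begin{equation}\label{TE}
\hat\mu'\,T\vf=\int_{\R^n}d\bx\,E(-\bx,\bl)f(\bx),\qquad
\mu'\,T^\dagger\chi=\int_{\R^n}d\bl\,E(\bx,\bl)\frac{\hat\mu'(-\bl)}{\hat\mu'(\bl)}h(\bl).
\end{equation}
We apply Theorem~\ref{th:plane}, Lemma~\ref{lem:u}(iii) and Cauchy's estimates. They show that each operator in \eqref{TE} is a finite sum of operators which, up to permutations and reflection of variables, have the form
\[
f\mapsto\int_{\R^n} d\bx\;a(\bx,\bl)\,e^{2\pi\imath\bl\cdot\bx}f(\bx),
\]
where $a$ and all its derivatives are bounded.

Such an operator is bounded from $L_1$ to $L_\infty$. It is continuous on the Schwartz space, by integration by parts. It is also the composition of the Fourier transform with a pseudodifferential operator with symbol $a$. By the Calder\'on--Vaillancourt theorem \cite{CV}, a pseudodifferential operator whose symbol is bounded with all its derivatives is bounded on $L_2$. The remaining values of $p$ follow from the Riesz--Thorin theorem.

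It remains to consider the hyperplanes $\lambda_j=\lambda_k$, on which $E$ vanishes. The function $\hat\mu'(\bl)$ is $\prod_{j<k}(\lambda_j-\lambda_k)$ times a smooth function without real zeroes. The $\bl$-derivatives of $E$ grow at most polynomially in $\bx$. Dividing by the linear factors one at a time, we see that the same is true for $\mu'(\bx)\Psi_{\bl}(\bx)$, locally uniformly in $\bl$. Hence for $\vf\in\cS_\mu$ the integral $T\vf$ converges absolutely everywhere and is smooth. The argument for $T^\dagger$ is the same.
\end{proof}

\section{Inversion formula and orthogonality}

\subsection{Statements}

\begin{theorem}\label{th:inv}
Let $g\in\Pi\cup\hat\Pi$ be regular.

{\rm(i)} If $g\in\hat\Pi$, then $T^\dagger T=\Id$ on $\Ls(\R^n,|\mu|)$. The formula $[T^\dagger T\vf](\bx)=\vf(\bx)$ holds for every $\bx$ if $\vf\in\cS_\mu$. It holds for almost every $\bx$ if $\|\vf\|_{1,\mu}$ and $\|T\vf\|_{1,\hat\mu}$ are finite. For $\vf_1,\vf_2\in\Ls(\R^n,|\mu|)$
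\begin{equation}\label{pars}
\int_{\R^n}d\bl\,\hat\mu(\bl)\,[T\vf_1](-\bl)\,[T\vf_2](\bl)=\int_{\R^n}d\bx\,\mu(\bx)\,\vf_1(\bx)\,\vf_2(\bx).
\end{equation}

{\rm(ii)} If $g\notin\hat\Pi$ and $n\ge2$, then $T$ annihilates a nonzero function from $\cS_\mu$.

{\rm(iii)} Both statements remain true after the interchange $T\leftrightarrow T^\dagger$, $\mu\leftrightarrow\hat\mu$, $\Pi\leftrightarrow\hat\Pi$.

In particular, for every $g\in\Pi\cap\hat\Pi$ the transform $T$ is a topological isomorphism
\[
\Ls(\R^n,|\mu|)\to\Ls(\R^n,|\hat\mu|),\qquad \cS_\mu\to\cS_{\hat\mu},
\]
with the inverse $T^\dagger$. For $n\geq2$ this fails at all other regular points of $\Pi\cup\hat\Pi$.
\end{theorem}

\subsection{Bound states}

Part (ii) rests on the following explicit example. In its proof we write a multiple integral as a determinant of single ones, a device used for elliptic integrals by Rains \cite{Ra}. For two particles and special real couplings, breakdown of isometry beyond a parameter interval was studied in \cite{R2}.

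\begin{proposition}\label{prop:bs}
Let $n\ge2$, let $g\in\cD$ be regular, and let $\Re\hat g^*<0$. Then the function $\vf_0(\bx)=\eta^{-1}(\bx)\,e^{-\ux^2}$ belongs to $\cS_\mu$, and $T\vf_0=0$.
\end{proposition}

\begin{proof}
By \eqref{murefl}, $\mu'\vf_0=\mu'(\bx;g^*)\,e^{-\ux^2}$. This function is analytic in a tube. By \eqref{muas} and the assumption $\Re\hat g^*<0$ it decays exponentially there. So $\vf_0\in\cS_\mu$.

Since $\Delta$ is even,
\[
[T\vf_0](\bl)=\int_{\R^n} d\bx\,\Delta(\bx)\,e^{-\ux^2}\,\Psi_{\bl}(\bx).
\]
Insert the representation \eqref{rec}. By \eqref{LD}, \eqref{det} and \eqref{h}, the integral over $\by$ of the absolute value is at most $Ce^{\delta\|\bx\|}/|s(\bx)|$ for any $\delta>0$. Also
\[
|\Delta(\bx)/s(\bx)|\le C\exp\Bigl(\pi\Re\hat g^*\sum_{j<k}|x_j-x_k|\Bigr).
\]
So we may integrate over $\bx$ first.

We have $\mu^{-1}(y_l-x)=K(x-z_l)$, where $z_l=y_l+\imath g^*/2$ satisfies $|\Im z_l|<\Re g^*/2$. Write the Gaussian as a Fourier integral. It then suffices to prove that for all real $\alpha$
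\begin{equation}\label{van}
\int_{\R^n}d\bx\,\Delta(\bx)\prod_{j=1}^n\kappa(x_j)\,e^{2\pi\imath\alpha x_j}=0,\qquad \kappa(x)=\prod_{l=1}^{n-1}K(x-z_l).
\end{equation}
We have $n!\,\Delta(\bx)=\det[e^{2\pi\rho_ix_j/\omega_1}]\det[e^{2\pi\rho_ix_j/\omega_2}]$. By Andr\'eief's identity the integral \eqref{van} equals $\det[M_{ij}]_{i,j=1}^n$, where
\[
M_{ij}=\int_\R dx\,\kappa(x)\exp\Bigl(2\pi\imath\alpha x+\frac{2\pi\rho_ix}{\omega_1}+\frac{2\pi\rho_jx}{\omega_2}\Bigr).
\]
All these integrals converge absolutely, since their integrands are $O(e^{\pi(n-1)\Re\hat g^*|x|})$.

Consider the function
\[
\Theta(x)=\prod_{l=1}^{n-1}S_2^{-1}\Bigl(\frac{g^*+\omega_1}2+\imath(x-z_l)\Bigr)S_2^{-1}\Bigl(\frac{g^*+\omega_1}2-\imath(x-z_l)\Bigr).
\]
It is analytic for $|\Im x|\le\Re\omega_1/2$. By \eqref{S2as}, the product $\Theta(x)e^{2\pi\rho_ix/\omega_1}$ is $O(e^{\pi(n-1)\Re\hat g^*|\Re x|})$ in this strip. By \eqref{S2},
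\[
\Theta\Bigl(x\pm\frac{\imath\omega_1}2\Bigr)=\kappa(x)\prod_{l=1}^{n-1}2\sin\frac\pi{\omega_2}\Bigl(\frac{g^*}2\mp\imath(x-z_l)\Bigr)=\kappa(x)\sum_{j=1}^nq_j^\pm\,e^{2\pi\rho_jx/\omega_2},
\]
where $\bm q^\pm$ are nonzero vectors independent of $\alpha$.

Integrate $\Theta(x)e^{2\pi\imath\alpha x+2\pi\rho_ix/\omega_1}$ over the two lines $\R\pm\imath\omega_1/2$. The results are equal. Since $e^{2\pi\imath\rho_i}=(-1)^{n-1}$ for every $i$, we obtain
\[
\sum_{j=1}^nM_{ij}\bigl((-1)^{n-1}e^{-\pi\alpha\omega_1}q_j^+-e^{\pi\alpha\omega_1}q_j^-\bigr)=0,\qquad i=1,\dots,n.
\]
The vector in brackets vanishes for at most one real $\alpha$. So $\det[M_{ij}]=0$ for all other $\alpha$, and by continuity for all $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{th:inv}}

{\bf 1.} \emph{Symmetries.} Let $R$ be the reflection $\vf(\bx)\mapsto\vf(-\bx)$. It commutes with $T$ and $T^\dagger$. By \eqref{dual}, the transforms with dual parameters are $RT^\dagger$ and $RT$. So duality interchanges $T^\dagger T$ and $TT^\dagger$, and (iii) follows from (i) and (ii).

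The reflection $g\to g^*$ preserves both strips. By \eqref{murefl} it changes neither the operators \eqref{TE} nor the spaces of functions $f,h$ on which they act. Hence in (ii) we may assume $g\in\cD$. Then $\Re\hat g^*<0$, and (ii) is Proposition~\ref{prop:bs}. In the same way, the $L_2$ identity in (i) reduces to the following claim: $TT^\dagger=\Id$ for all regular $g\in\cD$.

{\bf 2.} \emph{The case $g\in\Pi\cap\hat\Pi$.} Apply \cite[Theorem~1]{BK} to the dual parameters. It gives $TT^\dagger\chi=\chi$ whenever $\chi$ is a symmetric polynomial times $e^{-\bl\cdot\bl}$. Such functions are dense in $\Ls(\R^n,|\hat\mu|)$, because the weight grows at most exponentially; see \cite[Section~6.2]{BK}. By Theorem~\ref{th:bdd} the identity extends to the whole space.

{\bf 3.} \emph{Continuation in $g$.} Fix a smooth antisymmetric function $h$ of compact support. For $g\in\cD$ put
\[
F(\bx)=\int_{\R^n}d\bl\,\cE(\bx,\bl)h(\bl),\qquad H(\bl)=(-1)^N\int_{\R^n}d\bx\,\cE(-\bx,\bl)\,v(\bx)F(\bx).
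\]
By Proposition~\ref{prop:plane}, $F$ decreases rapidly and $\cE$ is bounded, locally uniformly in $g$. So $H(\bl)$ is analytic in $g\in\cD$.

For regular $g$ set $\chi=h/(\hat v\hat s)$. Then $F=s\,T^\dagger\chi$ and $H=\hat s\,TT^\dagger\chi$. By step~2, $H=h/\hat v$ for $g\in\Pi\cap\hat\Pi$. The function $1/\hat v$ is analytic in $g\in\cD$ by Lemma~\ref{lem:u}(i). Hence $H=h/\hat v$ throughout $\cD$, that is, $TT^\dagger\chi=\chi$ for all regular $g\in\cD$. The functions $\chi$ of this form are dense, and the claim follows from Theorem~\ref{th:bdd}.

{\bf 4.} \emph{The rest of} (i). For $\vf\in\cS_\mu$ both sides of the inversion formula are continuous, so it holds everywhere. Since $E$ is bounded, Fubini's theorem gives
\begin{equation}\label{adj}
\int_{\R^n} d\bl\,\hat\mu(\bl)\,[T\vf](-\bl)\,\chi(\bl)=\int_{\R^n} d\bx\,\mu(\bx)\,\vf(\bx)\,[T^\dagger\chi](\bx)
\end{equation}
whenever $\|\vf\|_{1,\mu}$ and $\|\chi\|_{1,\hat\mu}$ are finite. By continuity \eqref{adj} extends to $L_2$, and this gives \eqref{pars}.

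Finally, let $\|\vf\|_{1,\mu}$ and $\|T\vf\|_{1,\hat\mu}$ be finite, and let $\psi$ be smooth, symmetric and compactly supported. Using \eqref{adj} twice, and the evenness of $\hat\mu(\bl)$, we get
\[
\int\mu\,\psi\,T^\dagger T\vf=\int\mu\,\vf\,T^\dagger T\psi=\int\mu\,\vf\,\psi.
\]
So $T^\dagger T\vf=\vf$ almost everywhere.\hfill$\Box$

\section{Unitarity regimes}

The four regimes of \cite{BK} are the combinations
\begin{equation}\label{four}
\bigl(\omega_1,\omega_2\in\R\quad\text{or}\quad\bar\omega_1=\omega_2\bigr)\qquad\text{and}\qquad\bigl(g\in\R\quad\text{or}\quad\bar g=g^*\bigr).
\end{equation}
They use two different pairs of weights, so in the converse statement we allow arbitrary weights.

\begin{theorem}\label{th:un}
Let $n\ge2$ and $g\in\Pi\cap\hat\Pi$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] There are symmetric, locally integrable, almost everywhere positive weights $w,\hat w$ such that $T$ and $T^\dagger$ extend from smooth compactly supported functions to mutually inverse unitary operators between $\Ls(\R^n,w)$ and $\Ls(\R^n,\hat w)$.
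\item[\rm(b)] The operator $T\colon\Ls(\R^n,|\mu|)\to\Ls(\R^n,|\hat\mu|)$ is unitary.
\item[\rm(c)] Either \eqref{four} holds, or $g\in\{\omega_1,\omega_2\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a) follows from Theorem~\ref{th:inv}.

(c)$\Rightarrow$(b). Under \eqref{four} this is \cite[Theorem~3]{BK}. For real $g$ it states that $T$ is unitary for the positive weights $\mu,\hat\mu$. For $\bar g=g^*$ it states that $\hat\eta T$ is unitary for the weights $\Delta,\hat\Delta$, and in that case $|\eta|=|\hat\eta|=1$.

Now let $g=\omega_2$; the case $g=\omega_1$ is symmetric. Then $\mu(x)=2\imath\sh(\pi x/\omega_1)$ and $\hat\mu(\lambda)=2\imath\sh\pi\omega_1\lambda$. By \cite[Theorem~3.1]{HR1}, written in our normalization in \cite[Section~6.4]{BK},
\[
E(\bx,\bl)=\frac{\imath^N}{n!}\det\bigl[e^{2\pi\imath\lambda_jx_k}\bigr].
\]
This is proved there for real periods. It extends to $\Re\omega_1>0$ by analyticity, since for $g=\omega_2$ the integrals \eqref{Psi} depend only on $\omega_1$ and converge locally uniformly in it. So the first operator in \eqref{TE} is $\imath^N$ times the Fourier transform of antisymmetric functions. Since $|\mu'|^2=|\mu|$ and $|\hat\mu'|^2=|\hat\mu|$ here, $T$ is unitary.

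(a)$\Rightarrow$(c). {\bf 1.} We first show that $|\mu(x)|=|\mu(-x)|$ on $\R$. By (a), $T^\dagger$ is the adjoint of $T$. Comparing the kernels we get
\[
\hat w(\bl)\,\mu(\bx)\,\Psi_{\bl}(-\bx)=w(\bx)\,\overline{\hat\mu(\bl)\Psi_{\bl}(\bx)}
\]
almost everywhere. Put $m=\mu/w$. Eliminating $\hat w$, we find that for almost every pair $(\bx,\by)$
\[
m(\by)\,\overline{\Phi_{\bl}(\bx)}\,\Phi_{\bl}(-\by)=m(\bx)\,\Phi_{\bl}(-\bx)\,\overline{\Phi_{\bl}(\by)}.
\]
By continuity this holds for all $\bl$.

Set $\bl=t\br$ and use \eqref{as}. For almost every $(\bx,\by)$ the frequencies $\br\cdot(\sigma(\bx)+\sigma'(\by))$ with $\sigma,\sigma'\in S_n$ are distinct. A trigonometric polynomial that tends to zero has zero coefficients. Therefore
\[
m(\by)\,\overline{c(\sigma(\bx))}\,c(-\by)=m(\bx)\,c(-\sigma(\bx))\,\overline{c(\by)}
\]
for all $\sigma$. So $\overline{c(\sigma(\bx))}/c(-\sigma(\bx))$ does not depend on $\sigma$. Comparing the identity with the transposition of $x_1$ and $x_2$, we get $|\mu(x_1-x_2)|=|\mu(x_2-x_1)|$.

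{\bf 2.} By \eqref{S2} and \eqref{S2int},
\[
\frac{\mu(x)}{\mu(-x)}=-\frac{S_2(\omega_1+\imath x)\,S_2(g-\imath x)}{S_2(\omega_1-\imath x)\,S_2(g+\imath x)}
=-\exp\Bigl(2\imath\int_0^\infty\frac{dt}t\,q(t)\sin2xt\Bigr),
\]
where
\[
q(t)=\frac{\sh gt\,\sh g^*t}{\sh\omega_1t\,\sh\omega_2t}-1
\]
decays exponentially. By step~1 the integral is real for all real $x$. Differentiating in $x$ and inverting the cosine transform, we find that $q$ is real. Hence for all complex $t$
\[
\sh gt\,\sh g^*t\,\sh\bar\omega_1t\,\sh\bar\omega_2t=\sh\bar gt\,\sh\bar g^*t\,\sh\omega_1t\,\sh\omega_2t.
\]
Compare the nonzero roots of smallest modulus, cancel the corresponding factors, and repeat. Since all eight coefficients have positive real parts, we obtain an equality of multisets
\[
\{g,g^*,\bar\omega_1,\bar\omega_2\}=\{\bar g,\bar g^*,\omega_1,\omega_2\}.
\]
If $g\notin\{\omega_1,\omega_2\}$, then also $g^*\notin\{\omega_1,\omega_2\}$. So $\{g,g^*\}=\{\bar g,\bar g^*\}$ and $\{\omega_1,\omega_2\}=\{\bar\omega_1,\bar\omega_2\}$. This is \eqref{four}.
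\end{proof}

\section*{Appendix}
\appendix

\section{Double sine function}\label{AppA}

We use the following standard facts, see \cite{KK} and \cite[Appendix~A]{BK}. The function $S_2(z)=S_2(z|\bo)$ is meromorphic and symmetric in the periods. It has zeroes at $-\bm m\cdot\bo$ and poles at $\omega_1+\omega_2+\bm m\cdot\bo$, where $\bm m\in\mathbb N_0^2$. It satisfies
\begin{equation}\label{S2}
\frac{S_2(z)}{S_2(z+\omega_1)}=2\sin\frac{\pi z}{\omega_2},\qquad S_2(z)\,S_2(\omega_1+\omega_2-z)=1,\qquad S_2'(0)=\frac{2\pi}{\sqrt{\omega_1\omega_2}}.
\end{equation}
For $0<\Re z<\Re(\omega_1+\omega_2)$
\begin{equation}\label{S2int}
\ln S_2(z)=\int_0^\infty\frac{dt}{2t}\Bigl(\frac{\sh(2z-\omega_1-\omega_2)t}{\sh\omega_1t\,\sh\omega_2t}-\frac{2z-\omega_1-\omega_2}{\omega_1\omega_2t}\Bigr).
\end{equation}
As $\Im z\to\pm\infty$, uniformly for bounded $\Re z$,
\begin{equation}\label{S2as}
S_2(z)\sim\exp\Bigl(\pm\frac{\pi\imath}{2\omega_1\omega_2}\Bigl[\Bigl(z-\frac{\omega_1+\omega_2}2\Bigr)^2-\frac{\omega_1^2+\omega_2^2}{12}\Bigr]\Bigr).
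\end{equation}
Consequently, the zeroes and poles of $\mu(x)$ lie among the points
\begin{equation}\label{zp}
\begin{aligned}
\text{zeroes:}&\quad \imath\,\bm m\cdot\bo,\quad -\imath(g^*+\bm m\cdot\bo),\\
\text{poles:}&\quad \imath(g+\bm m\cdot\bo),\quad -\imath(\omega_1+\omega_2+\bm m\cdot\bo).
\end{aligned}
\end{equation}
Uniformly for bounded $\Im x$ and $g$,
\begin{equation}\label{muas}
\mu(x)\sim e^{\pm\pi\hat g(x+\imath g^*/2)},\qquad K(x)\sim e^{\mp\pi\hat gx},\qquad \Re x\to\pm\infty.
\end{equation}

\section{Contour shifts}\label{AppB}

Let $g\in\cK$, $0<\ve\le b/2$ and $|\Im\bx|<\ve/2$. Let $t_1\ge\dots\ge t_{n-1}\geq t_n=0$ and $\bt'=(t_1,\dots,t_{n-1})$. For a function $F(\by)$ analytic for $|\Im\by|\le\ve$ consider
\[
\mathcal I=\int_{(\R-\imath\ve)^{n-1}}d\by\,D(\bx,\by)F(\by),
\]
with $D$ as in \eqref{LD}.

\begin{lemma}\label{lem:D}
Let $0<\delta\le\pi\min_{\cK}\nu$. The following bounds hold with $C$ independent of $\bx$, $\bt$ and $F$.

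{\rm(i)} If $|F(\by)|\le e^{\delta\|\by\|}W_{\bt'}(\by)$, then $|\mathcal I|\le Ce^{2n\delta\|\bx\|}W_{\bt}(\bx)$.

{\rm(ii)} Let $1\le k<n$, and split $\by=(\by_+,\by_-)$ and $\bt'=(\bt_+,\bt'_-)$ after the $k$-th component. If $|F(\by)|\le e^{\delta\|\by\|}W_{\bt_+}(\by_+)W_{\bt'_-}(\by_-)$, then for distinct $x_j$
\[
|\mathcal I-R_k|\le Ce^{2n\delta\|\bx\|-\pi\ve t_k}\,W_{\bt}(\bx),
\]
where
\[
R_k=(2\pi\imath)^k\sum_{\substack{j_1,\dots,j_k\\ \text{\rm distinct}}}\ \int_{(\R-\imath\ve)^{n-1-k}}d\by_-\ \operatorname*{Res}_{y_1=x_{j_1}}\cdots\operatorname*{Res}_{y_k=x_{j_k}}DF.
\]
\end{lemma}

\begin{proof}
Put $X_j=e^{2\pi\hat gx_j}$ and $Y_l=e^{2\pi\hat gy_l}$. Then
\[
D=\prod_lY_l\cdot\frac{\prod_{i<j}(X_i-X_j)\prod_{l<m}(Y_l-Y_m)}{\prod_{j,l}(Y_l-X_j)}.
\]
By Cauchy's formula with one variable sent to infinity, this is, up to sign, the $n\times n$ determinant with columns $\bigl(Y_l/(Y_l-X_j)\bigr)_j$ and one column of ones. Subtracting neighbouring rows, we get
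\begin{equation}\label{det}
D=\pm2^{1-n}\det\bigl[h_j(y_l)\bigr]_{j,l=1}^{n-1},\qquad h_j(y)=\coth\pi\hat g(y-x_j)-\coth\pi\hat g(y-x_{j+1}).
\end{equation}
On the lines $\R\pm\imath\ve$ the function $h_j$ is bounded uniformly in $\bx$. For $|\Re y|\ge\|\bx\|$ it is $O(e^{-2\pi\nu(|\Re y|-\|\bx\|)})$. Hence
\begin{equation}\label{h}
\int_{\R\pm\imath\ve}|dy|\,|h_j(y)|\,e^{\delta|\Re y|}\le C(1+\|\bx\|)\,e^{\delta\|\bx\|}\le C'e^{2\delta\|\bx\|}.
\end{equation}

The expansion of \eqref{det} consists of products of functions of one variable. So the contours can be moved to $\R+\imath\ve$ independently of each other. We obtain a sum over subsets $P\subset\{1,\dots,n-1\}$ and maps $\iota\colon P\to\{1,\dots,n\}$. In the term $(P,\iota)$ the variables $y_l$ with $l\notin P$ are integrated over $\R+\imath\ve$. For $l\in P$ we set $y_l=x_{\iota(l)}$ in $F$, and replace the $l$-th column of the determinant by the constant column
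\[
\frac{2\imath}{\hat g}\bigl(\delta_{j,\iota(l)}-\delta_{j+1,\iota(l)}\bigr)_{j}.
\]
If $\iota$ is not injective, two columns coincide and the term vanishes.

Otherwise, extend $\iota$ to an injection of $\{1,\dots,n-1\}$ into $\{1,\dots,n\}$. On the domain of integration we have $\Im y_l\ge\Im x_{\iota(l)}$ for all $l$, and $\Im y_l\ge\Im x_{\iota(l)}+\ve/2$ for $l\notin P$. All $t_j$ are nonnegative and $t_n=0$, so
\[
W_{\bt'}(\by)\le W_{\bt'}(x_{\iota(1)},\dots,x_{\iota(n-1)})\le W_{\bt}(\bx).
\]
Together with \eqref{h} this proves (i).

For (ii), the terms with $P\supset\{1,\dots,k\}$ add up to $R_k$. This is seen by moving the contours of $\by_-$ back. In every other term some $y_l$ with $l\le k$ lies on $\R+\imath\ve$. In $W_{\bt_+}(\by_+)$ this variable is paired with a number $t_j\ge t_k$. Therefore
\[
W_{\bt_+}(\by_+)\,W_{\bt'_-}(\by_-)\le e^{-\pi\ve t_k}\,W_{\bt}(\bx),
\]
and \eqref{h} completes the proof.
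\end{proof}

\end{document}
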